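\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calD}{\mathcal D}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[The Hasse principle for doubling measures]{The Hasse principle for doubling measures: \\ which bases, and by how much}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sets of bases $n$ in which a measure can be $n$-adic doubling: they are exactly the sets closed under multiplicative dependence. The measure can be taken singular to every doubling measure and to every measure that is doubling in an excluded base, with $n$-adic constants that grow as slowly as one likes. In the other direction, we show that a measure which is $p$-adic doubling for infinitely many primes is doubling at scale $r$ up to a factor $r^{-o(1)}$, and that this bound is optimal. We give applications to Muckenhoupt weights, reverse H\"older weights and $BMO$.
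\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many conditions in harmonic analysis ask for an estimate on every interval. Each of them has an $n$-adic version, in which only the intervals of the base $n$ grid are tested. It is natural to ask how much is known about a measure once it has passed this test in many bases. Anderson and Hu \cite{AH} compared the question with the \emph{Hasse principle}: the $n$-adic doubling conditions are the local information, and doubling is the global conclusion. The principle is known to fail. In this paper we show that the local conditions are independent of each other, apart from one obvious relation, and we find the exact extent of the failure.

We work on $[0,1)$, so that the origin, an endpoint in every grid, cannot be exploited. Intervals are half-open, and measures are finite, nonzero and Borel. A \emph{base} is an integer $n\ge2$, and $\calD(n)$ is the family of $n$-adic intervals $[an^{-j},(a+1)n^{-j})\subseteq[0,1)$. A measure $\mu$ is \emph{$n$-adic doubling} if $\mu(J')\le C\mu(J'')$ whenever $J',J''$ are siblings, that is, children of the same $J\in\calD(n)$. The least such $C$ is denoted by $[\mu]_n$. The measure is \emph{doubling} if
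$$
\Delta_\mu(r):=\sup\left\{\frac{\mu(I')}{\mu(I)}: I,I'\subset[0,1) \text{ adjacent},\ |I|=|I'|=r\right\}
$$
is bounded for $0<r\le1/2$. Two bases $m,n$ are \emph{dependent} if $\log m/\log n\in\Q$, and \emph{independent} otherwise. We call a set $S$ of bases \emph{saturated} if every base dependent on a member of $S$ belongs to $S$.

The subject goes back to unpublished work of Jones on $BMO$, reported by Krantz \cite{Krantz}. Boylan, Mills and Ward \cite{BMW} found a non-doubling measure that is dyadic and triadic doubling. Anderson and Hu \cite{AH} treated primes, Anderson, Travesset and Veltri \cite{ATV} two coprime bases, and Anderson, Bellah, Markman, Pollard and Zeitlin \cite{ABMPZ} any finite set of bases. The strongest result so far is due to Anderson, Phillips, Rudenko and You \cite{APRY}: a non-doubling measure can be $n$-adic doubling for every $n$, with constants that grow arbitrarily slowly. All of these examples are absolutely continuous. In a second line of work, Wu \cite{Wu93,Wu98} studied the null sets of these classes and used them to separate any two independent bases. Anderson and Hu \cite{AH2} then found a measure that is doubling in one given base and in no base independent of it.

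Our first result contains the existence theorems for measures in both lines of work. It is the counterpart of Schmidt's theorem \cite{Schmidt} on the sets of bases to which a real number can be normal.

\begin{thm}\label{thm:main}
Let $S$ be a saturated set of bases. Let $C_n>1$, $n\in S$, be numbers such that $\{n\in S:C_n\le t\}$ is finite for every $t$. Then there are a probability measure $\mu$ and a Borel set $E$ with $\mu(E)=1$ such that
\begin{enumerate}
\item[(1).] $[\mu]_n\le C_n$ for every $n\in S$;
\item[(2).] $\nu(E)=0$ whenever $\nu$ is doubling, and whenever $\nu$ is $m$-adic doubling for some $m\notin S$.
\end{enumerate}
In particular, $\mu$ is not doubling, and it is $n$-adic doubling if and only if $n\in S$.
\end{thm}

For example, a measure can be dyadic and triadic doubling and yet singular to every $6$-adic doubling measure. Taking $S$ to be the set of all bases, we obtain a measure that is $n$-adic doubling for every $n$ and lives on a set which is null for all doubling measures.

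\begin{rem}
Every hypothesis is necessary. We have $[\mu]_{n^a}\le[\mu]_n^a$. We also have $[\mu]_n\le[\mu]_{n^a}$, because $n$-adic siblings are unions of equally many children of one $n^a$-adic interval. Dependent bases are powers of a common base, so $\{n:[\mu]_n<\infty\}$ is always saturated. If $[\mu]_n=1$ for some $n$, then $\mu$ is a multiple of Lebesgue measure. If $[\mu]_n\le C$ for infinitely many $n$, then comparing the children of $[0,1)$ shows that $\mu$ is comparable to Lebesgue measure, as observed in \cite{APRY}.
\end{rem}

Theorem \ref{thm:main} might suggest that the local conditions say little about doubling. Our second result shows that they come very close to implying it. A single $n$-adic condition gives a bound $\Delta_\mu(r)=O(r^{-\gamma})$, and $k$ coprime conditions divide the exponent by $k$.

\begin{thm}\label{thm:almost}
Let $n_1,\dots,n_k$ be pairwise coprime bases, $k\ge2$, and let $\mu$ be $n_i$-adic doubling for every $i$. Define $\gamma$ by $n_1^\gamma=n_1[\mu]_{n_1}$. Then
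$$
\Delta_\mu(r)=O(r^{-\gamma\alpha})\qquad\text{for every }\alpha>1/k.
$$
Consequently, if $\mu$ is $n$-adic doubling for infinitely many pairwise coprime $n$, then $\Delta_\mu(r)=O(r^{-\eps})$ for every $\eps>0$.
\end{thm}

The order $1/k$ of the exponent is correct, and the last conclusion cannot be improved at all, even if every base is used.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(1).] For any bases $n_1,\dots,n_k$ there is a measure $\mu$ with $[\mu]_{n_i}\le n_i+1$ for every $i$ (so that $\gamma<3$) and $\Delta_\mu(r)\ge\frac12r^{-1/(16k)}$ for a sequence of $r$ tending to $0$.
\item[(2).] Let $\omega:(0,1/2]\to[1,\infty)$ satisfy $\log\omega(r)/\log(1/r)\to0$ as $r\to0$. Then there is a measure $\mu$, $n$-adic doubling for every $n$, with $\limsup_{r\to0}\Delta_\mu(r)/\omega(r)=\infty$.
\end{enumerate}
\end{thm}

Thus, for a set of primes, the Hasse principle holds up to a factor $r^{-o(1)}$ if and only if the set is infinite.

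Our construction also applies to weights. Here $X^n$ denotes the $n$-adic version of a class $X$; definitions are in Section \ref{sec:app}. The case of the next theorem in which $S$ contains all bases is in \cite{APRY}, except for $A_1$ and $RH_\infty$.

\begin{thm}\label{thm:weights}
Let $S$ be saturated, and let $X$ be one of $A_r$ $(1\le r\le\infty)$, $RH_r$ $(1<r\le\infty)$ or $BMO$. Then there is a function that does not belong to $X$, and belongs to $X^n$ if and only if $n\in S$.
\end{thm}

We also show in Theorem \ref{thm:uniform} that bounds which are uniform over the primes do recover $BMO$ and $A_r$.

Some of our ideas come from the papers above. The plan of perturbing Lebesgue measure where endpoints of several grids nearly coincide is from \cite{BMW,AH}, and our bump in Lemma \ref{lem:bump} is a continuous form of their reweighting, which first opens a gap between the two sides of a point and then closes it. Orbits on a torus were used for this problem in \cite{Wu98,ABMPZ}, and the device of treating more bases at each stage is from \cite{APRY}. In \cite{ABMPZ,APRY}, powers of the bases are made almost \emph{equal}, which aligns the grids near the origin. We instead make their ratios approach \emph{linearly independent} numbers. This lets us place each grid separately, in every part of $[0,1)$, and that is what both the classification and the singularity require. Theorem \ref{thm:almost} rests on a different tool, the subspace theorem, in a form due to Evertse \cite{Evertse}.

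Section \ref{sec:nt} contains the number theory, and Section \ref{sec:select} turns it into a building block. We construct the measure in Section \ref{sec:construct} and prove Theorem \ref{thm:main} in Section \ref{sec:verify}. Theorems \ref{thm:almost} and \ref{thm:sharp} are proved in Section \ref{sec:rate}, and the applications are in Section \ref{sec:app}.

\section{The number theory part}\label{sec:nt}

This section collects three independent facts. We write $\|x\|$ for the distance from $x$ to $\Z$.

\subsection{Independent bases}

The numbers $1/\log n_i$ are not known to be linearly independent over $\Q$ in general. The next lemma provides a substitute which needs only pairwise independence.

\begin{lem}\label{lem:theta}
Let $n_0,\dots,n_k$ be pairwise independent bases. There are positive numbers $\theta_0=1,\theta_1,\dots,\theta_k$, linearly independent over $\Q$, and a sequence of tuples $(j_0,\dots,j_k)$ of positive integers along which $j_0\to\infty$ and $n_i^{j_i}/n_0^{j_0}\to\theta_i$ for every $i$.
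\end{lem}

\begin{proof}
Let $\Lambda=\prod_i(\log n_i)\Z\subset\R^{k+1}$ and $\mathbf 1=(1,\dots,1)$. The closure of the image of $\R\mathbf 1$ in $\R^{k+1}/\Lambda$ is a subtorus. It is therefore the image of a subspace $V$ that contains $\mathbf 1$ and is spanned by $V\cap\Lambda$.

We claim that no two coordinates agree identically on $V$. Suppose that $v_i=v_{i'}$ on $V$, with $i\ne i'$. For $v\in V\cap\Lambda$ we get $v_i\in(\log n_i)\Z\cap(\log n_{i'})\Z=\{0\}$. Hence $v_i=0$ on all of $V$, which contradicts $\mathbf 1\in V$.

So we can pick $u\in V$ with distinct coordinates. For each nonzero $c\in\Z^{k+1}$, the function $t\mapsto\sum_ic_ie^{tu_i}$ has finitely many real zeros. Take $t$ outside this countable set of zeros and put $v=tu$. The numbers $e^{v_i}$ are then linearly independent over $\Q$.

Every half-line $\{T\mathbf 1:T\ge T_0\}$ has dense image in the subtorus. Thus there are $T\to\infty$ and integers $j_i$ with $j_i\log n_i-T\to v_i$ for all $i$. The lemma follows with $\theta_i=e^{v_i-v_0}$.
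\end{proof}

\subsection{Coprime bases}

Next we limit how closely the endpoints of coprime grids can cluster. Given a finite set $P$ of primes and an integer $x\ne0$, let $x^*$ be the largest divisor of $x$ with no prime factor in $P$. We use the following consequence of the $p$-adic subspace theorem.

\begin{thm}[{Evertse \cite[Corollary 1]{Evertse}}]\label{thm:evertse}
Let $t\ge2$ and $0<\xi<1$. There is $c=c(P,t,\xi)>0$ such that
$$
x_1^*\cdots x_t^*\ge c\,\max_i|x_i|^\xi
$$
for all integers $x_1,\dots,x_t$ with $\gcd(x_1,\dots,x_t)=1$ and $x_1+\dots+x_t=0$ for which no proper nonempty subsum vanishes.
\end{thm}

\begin{prop}\label{prop:cover}
Let $n_1,\dots,n_k$ be pairwise coprime bases, $k\ge2$, and let $1/k<\alpha<1$. If $r$ is small enough, then every interval $I\subset[0,1)$ of length $r$ lies in an interval of $\calD(n_1)\cup\dots\cup\calD(n_k)$ of length at most $r^{1-\alpha}$.
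\end{prop}

\begin{proof}
Put $X=r^{\alpha-1}$, and let $N_i$ be the least power of $n_i$ with $N_i\ge X$, so that $N_i<n_iX$. The vector $N=(N_1,\dots,N_k)$ is primitive. Hence the lattice
$$
\Gamma=\{c\in\Z^k:c\cdot N=0\}
$$
has rank $k-1$ and covolume $|N|\ll X$. Let $P$ be the set of primes dividing $n_1\cdots n_k$, and let $0<\xi<1$. Implied constants do not depend on $r$ or $I$.

\medskip
\textit{Step 1: every nonzero $c\in\Gamma$ satisfies $|c|\gg X^{\xi/(k-\xi)}$.}
Let $T$ be a minimal nonempty subset of the support of $c$ with $\sum_{i\in T}c_iN_i=0$. Then $|T|\ge2$. We may divide the $c_i$, $i\in T$, by their greatest common divisor, since this only makes them smaller. Put
$$
B=\max_{i\in T}|c_i|,\qquad g=\gcd(c_iN_i:i\in T),\qquad x_i=c_iN_i/g.
$$
Suppose that a prime power $p^u>1$ divides $g$. Choose $i\in T$ with $p\nmid c_i$. Then $p\mid N_i$, so $p\in P$. For any other $j\in T$ we have $p\nmid N_j$, and so $p^u\mid c_j$. It follows that $g$ is composed of primes in $P$ and divides $\prod_{i\in T}c_i$. Therefore
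$$
\prod_{i\in T}x_i^*=\prod_{i\in T}c_i^*\le\frac{B^k}g,\qquad\text{while}\qquad\max_{i\in T}|x_i|\ge\frac{BX}g.
$$
Theorem \ref{thm:evertse} gives $B^{k-\xi}\gg X^\xi g^{1-\xi}\ge X^\xi$, as required.

\medskip
\textit{Step 2: $\Gamma$ is spanned over $\Q$ by short vectors.}
By Minkowski's second theorem, the product of the $k-1$ successive minima of $\Gamma$ is $\ll X$. By Step 1, the largest of them is $\ll X^\beta$, where
$$
\beta=1-\frac{(k-2)\xi}{k-\xi}.
$$
As $\xi\to1$, $\beta$ tends to $1/(k-1)$, which is less than $\alpha/(1-\alpha)$. Fix $\xi$ so that $\beta<\alpha/(1-\alpha)$.

\medskip
\textit{Step 3: conclusion.}
Suppose that for every $i$ the interval $I$ lies in no $n_i$-adic interval of length $1/N_i$. Then $I$ has interior points $a_i/N_i$, with integers $0<a_i<N_i$. Fix $x\in I$, so that $|a_i-N_ix|\le n_ir^\alpha$. If $c\in\Gamma$ and $|c|\ll X^\beta$, then
$$
|c\cdot a|=\Big|\sum_ic_i(a_i-N_ix)\Big|\ll r^{\alpha-\beta(1-\alpha)}.
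$$
For small $r$ this forces the integer $c\cdot a$ to vanish. By Step 2, $a$ is then parallel to $N$. As $N$ is primitive, $a$ is an integer multiple of $N$, which contradicts $0<a_i<N_i$.
\end{proof}

\subsection{All primes}

If the prime may depend on the interval, there is no loss at all. This fact is used only in Theorem \ref{thm:uniform}.

\begin{prop}\label{prop:primes}
There is an absolute constant $K_0$ such that every interval $I\subseteq[0,1)$ lies in some $J\in\calD(p)$, with $p$ prime and $|J|\le K_0|I|$.
\end{prop}

\begin{proof}
Write $I=[x,x+\ell)$. We may assume that $\ell$ is small, since otherwise $J=[0,1)$ works. Let $N=\lfloor1/(100\ell)\rfloor$. It suffices to show that $I$ lies in a $p$-adic interval of length $1/p$ for some prime $p\in[N,2N]$. If it does not, then $\|px\|\le p\ell\le1/50$ for all these primes.

Every large odd $n$ is a sum of three primes, each within $n^{3/5}$ of $n/3$ \cite[Theorem 1.1]{MMS}. So $\|nx\|\le3/50$ for all odd $n\in[4N,5N]$. Taking differences gives $\|2ux\|\le6/50$ for $1\le u\le\lfloor N/3\rfloor$. By induction on $u$, we have $\|2ux\|=u\|2x\|$ throughout this range. Hence $x$ is within $1/(5N)$ of $0$, $1/2$ or $1$.

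Now take any prime $p\in[N,2N]$. If $x$ is near $1/2$, then $\|px\|\ge1/10$. If $x$ is near $0$ or $1$, then $I$ lies in $[0,1/p)$ or $[1-1/p,1)$. Each case is a contradiction.
\end{proof}

\section{The selection procedure}\label{sec:select}

We now select points which are close to coarse endpoints of finitely many given grids, but which separate two fine siblings of one further grid. It will be essential that the number $d$ below does not depend on the scale.

\begin{prop}\label{prop:points}
Let $F$ be a finite set of bases, and let $m$ be a base independent of every member of $F$. Let $A\ge1$ and $0<\kappa<1$. There is an integer $d\ge1$ such that, for arbitrarily small $h$ of the form $m^{-j}$, every $Q\in\calD(m)$ of length $m^dh$ contains a point $z$ with the following properties.
\begin{enumerate}
\item[(1).] $[z-h,z)$ and $[z,z+h)$ are $m$-adic siblings.
\item[(2).] $[z-Ah,z+Ah]\subset Q$.
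\item[(3).] If $n\in F$, $J\in\calD(n)$ and $|J|\le Ah$, then $J$ lies in $(-\infty,z+\kappa h]$ or in $[z-\kappa h,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
Replace each $n\in F$ by the smallest base of which it is a power. This only enlarges $\calD(n)$. After deleting repetitions we have bases $n_1,\dots,n_k$ which, together with $n_0=m$, are pairwise independent. Apply Lemma \ref{lem:theta}, and write $N_i=n_i^{j_i}$. Choose an integer $a\ge1$ and then $\eps>0$ so that
$$
m^a\ge2A\theta_i\qquad\text{and}\qquad\eps m^a(1+2/\theta_i)\le\kappa,\qquad0\le i\le k.
$$
By Kronecker's theorem there is $L$ such that the points $(t\theta_0,\dots,t\theta_k)$, $0\le t\le L$, are $\eps/2$-dense in $(\R/\Z)^{k+1}$ for the maximum distance. Choose $d$ with $m^d\ge Lm^a+2A+4$.

Take any tuple so far along the sequence that $\theta_i/2\le N_i/N_0\le2\theta_i$ and $L|N_i/N_0-\theta_i|\le\eps/2$ for all $i$. Put $h=m^{-a}/N_0$. The points $(N_0x,\dots,N_kx)$ with $0\le x\le L/N_0$ are $\eps$-dense. By translation, the same holds when $x$ ranges over any closed interval of length $L/N_0=Lm^ah$. Using the one concentric with $Q$, we find $x$ with
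$$
\|N_0x-m^{-a}\|\le\eps\qquad\text{and}\qquad\|N_ix\|\le\eps,\quad1\le i\le k.
$$
So there are $z\in h+N_0^{-1}\Z$ and $y_i\in N_i^{-1}\Z$ with $|z-x|\le\eps/N_0$ and $|y_i-x|\le\eps/N_i$.

The integer $z/h$ is congruent to $1$ modulo $m$, which gives (1). The point $x$ is at distance at least $(A+2)h$ from the endpoints of $Q$, and $|z-x|\le h$, which gives (2). Finally, $|y_i-z|\le\eps m^a(1+2/\theta_i)h\le\kappa h$ and $1/N_i\ge m^ah/(2\theta_i)\ge Ah$. An $n_i$-adic interval of length at most $1/N_i$ does not have $y_i$ as an interior point, and (3) follows.
\end{proof}

We write $\avg gJ$ for the average of $g$ over $J$. One inequality will control all the $n$-adic quantities that we need.

\begin{defn}
A positive function $g$ is \emph{$\eta$-flat} on $J$ if $\avg gJ\le(1+\eta)\inf_Jg$.
\end{defn}

Suppose that $g$ is $\eta$-flat on $J\in\calD(n)$, and that $J',J''$ are children of $J$. The nonnegative function $g-\inf_Jg$ has average at most $n\eta\inf_Jg$ on $J'$. Therefore
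\begin{equation}\label{eq:children}
\avg g{J'}\le(1+n\eta)\avg g{J''}.
\end{equation}

\begin{lem}\label{lem:bump}
Let $M>1$, $0<\delta\le1/2$, $h>0$ and $z\in\R$. Put $D=M^{1/\delta}$ and $\tau=h/(2D)$. There is a continuous function $b:\R\to[1,M]$, depending on $z$ only by translation, such that
\begin{enumerate}
\item[(1).] $b=1$ outside $(z-h,z+2Dh)$, and hence $\int(b-1)\le3DMh$;
\item[(2).] $\avg bJ\le(1-\delta)^{-1}\inf_Jb$ for every interval $J$ contained in $(-\infty,z+\tau]$ or in $[z-\tau,\infty)$;
\item[(3).] $b=M$ on $H:=[z,z+h)$, while $\avg bG\le2$ for $G:=[z-h,z)$.
\end{enumerate}
\end{lem}

We call $b$ a \emph{bump} of height $M$ and width $h$ centered at $z$, and we call $(G,H)$ its \emph{pair}.

\begin{proof}
Let $\psi(t)$ be $M$ on $[0,1]$, $Mt^{-\delta}$ on $[1,D]$, and $1$ on $[D,\infty)$. Define
$$
b(x)=\psi\Big(\frac{z+\tau-x}{2\tau}\Big)\ \text{ for }x\le z+\tau,\qquad b(x)=\psi\Big(\frac{x-z+\tau}{2h}\Big)\ \text{ for }x\ge z-\tau.
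$$
Both formulas give $M$ on $[z-\tau,z+\tau]$. Property (1) and the value on $H$ can be read off directly.

The function $\psi$ is nonincreasing and $t^\delta\psi(t)$ is nondecreasing. So for $0\le u<t\le v$,
$$
\psi(t)\le\psi(v)\Big(\frac vt\Big)^\delta\le\psi(v)\Big(\frac{v-u}{t-u}\Big)^\delta.
$$
Averaging in $t$ gives $\avg\psi{[u,v]}\le(1-\delta)^{-1}\psi(v)$. This proves (2), after an affine change of variable. Since $b(z-h)=1$, the bound on $G$ is a special case.
\end{proof}

Placing a bump at each selected point gives our building block.

\begin{prop}\label{prop:block}
Let $F$ and $m$ be as in Proposition \ref{prop:points}, and let $M>1$ and $0<\eta\le1$. There is an integer $d\ge1$ such that the following holds for arbitrarily small $\ell$ of the form $m^{-j}$. To each $Q\in\calD(m)$ of length $\ell$ one can attach a bump $b_Q$ of height $M$ and width $m^{-d}\ell$ so that
\begin{enumerate}
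\item[(1).] the $b_Q$ are translates of one another, and $b_Q=1$ outside $Q$;
\item[(2).] the pair $(G_Q,H_Q)$ of $b_Q$ consists of $m$-adic siblings contained in $Q$;
\item[(3).] the product $g$ of any collection of distinct $b_Q$ is $\eta$-flat on every $J\in\calD(n)$, $n\in F$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\delta=\eta/(1+\eta)$, so that $(1-\delta)^{-1}=1+\eta$, and let $D=M^{1/\delta}$. Apply Proposition \ref{prop:points} with $\kappa=1/(2D)$ and $A=9DM/\eta$. Put $\ell=m^dh$, and center $b_Q$ at the selected point of $Q$. Then (1) and (2) hold, and $\ell\ge2Ah$. For (3) there are two cases.

\medskip
\textit{Case I: $|J|\le Ah$.} The sets $\{b_Q\ne1\}$ are at distance at least $2(A-2D)h>Ah$ from one another. So on $J$ the function $g$ equals $1$ or a single $b_Q$. Proposition \ref{prop:points}(3) and Lemma \ref{lem:bump}(2) now give the claim.

\medskip
\textit{Case II: $|J|>Ah$.} Then $J$ meets at most $|J|/\ell+2\le3|J|/(Ah)$ of the intervals $Q$. By Lemma \ref{lem:bump}(1), $\avg gJ\le1+9DM/A=1+\eta$. Since $g\ge1$, we are done.
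\end{proof}

\section{The analysis part I: the construction of the measure}\label{sec:construct}

Fix $S$ and $(C_n)$ as in Theorem \ref{thm:main}. The measure will be an infinite product of building blocks, in the manner of a Riesz product. The factors are grouped into \emph{stages}. Within one stage, the same block is repeated at finer and finer scales, until its pairs have captured half the mass of any competing measure.

Let $C_*>1$ be the least element of $\{2\}\cup\{C_n:n\in S\}$, and define $\eps>0$ by $e^{3\eps}=\sqrt{C_*}$.

\medskip
\textit{Step 1: the parameters of stage $s\ge1$.} Put
$$
M_s=2^s,\qquad F_s=\{n\in S:C_n\le2M_s\}.
$$
The set $F_s$ is finite. If $S$ contains every base, let $m_s$ be a prime that divides no member of $F_s$. Otherwise, let $(m_s)$ be a sequence of bases outside $S$ in which every such base occurs infinitely often. In both cases $m_s$ is independent of every member of $F_s$; in the second case this is because $S$ is saturated.

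Choose $0<\eta_s\le1$ with $1+n\eta_s\le\sqrt{C_*}$ for all $n\in F_s$. Let $d_s$ be given by Proposition \ref{prop:block} for $F_s,m_s,M_s,\eta_s$. Finally, put
\begin{equation}\label{eq:T}
c_s=\big(m_s\,s^{m_s-1}\big)^{-d_s},\qquad\text{and choose $T_s$ with}\quad(1-c_s)^{T_s}\le\tfrac12.
\end{equation}

We number the factors by \emph{levels} $k=1,2,\dots$. The first $T_1$ levels form stage $1$, the next $T_2$ form stage $2$, and so on. Let $s(k)$ be the stage of level $k$, and let $P_k=M_{s(1)}\cdots M_{s(k)}$. All of these data are fixed before any scale is chosen.

\medskip
\textit{Step 2: the factors.} At level $k$, with $s=s(k)$, we apply Proposition \ref{prop:block} with the parameters of stage $s$ and a length $\ell_k$ to be chosen in Step 3. The $m_s$-adic intervals of length $\ell_k$ are the \emph{cells} of level $k$, and their bumps have width $h_k=m_s^{-d_s}\ell_k$. Let $g_k$ be the product of all these bumps, divided by its integral over $[0,1)$. Because the bumps are translates of one another,
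\begin{equation}\label{eq:meanone}
\avg{g_k}Q=1\qquad\text{for every cell $Q$ of level $k$.}
\end{equation}
Also $g_k\le M_s$ and $\sup g_k\le M_s\inf g_k$. Put $W_0=1$ and $W_k=g_1\cdots g_k$. Then $W_k$ is positive and continuous on $[0,1]$, and
\begin{equation}\label{eq:crude}
W_k\le P_k,\qquad\sup W_k\le P_k\inf W_k.
\end{equation}

\medskip
\textit{Step 3: the scales.} Put $h_0=1$, and suppose that $W_{k-1}$ is known. First choose $\rho_k>0$ so that
\begin{equation}\label{eq:rho}
W_{k-1}(x)\le e^\eps W_{k-1}(y)\qquad\text{whenever }|x-y|\le\rho_k.
\end{equation}
Only finitely many $n\in S$ have $C_n<2P_k$. So we can next choose a positive number $\sigma_k<\min\{\rho_k,h_{k-1},1/(kP_k)\}$ such that
\begin{equation}\label{eq:sigma}
C_n\ge2P_k\qquad\text{for all $n\in S$ with }n>\rho_k/\sigma_k.
\end{equation}
Last, choose an admissible $\ell_k\le\sigma_k$ so small that
\begin{equation}\label{eq:ell}
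e^{-\eps2^{-k}}\le\frac{\int_JW_k}{\int_JW_{k-1}}\le e^{\eps2^{-k}}\qquad\text{for every interval $J$ with }|J|\ge\sigma_k.
\end{equation}
To see that this is possible, split $J$ into whole cells and at most two end pieces. By \eqref{eq:meanone},
$$
\Big|\int_JW_{k-1}(g_k-1)\Big|\le M_{s(k)}\Big(|J|\sup_{|x-y|\le\ell_k}|W_{k-1}(x)-W_{k-1}(y)|+2\ell_k\sup W_{k-1}\Big).
$$
After division by $|J|\inf W_{k-1}$, this tends to $0$ with $\ell_k$, uniformly for $|J|\ge\sigma_k$. Our choices satisfy
$$
\ell_{k+1}\le\sigma_{k+1}<h_k<\ell_k\le\sigma_k<\rho_k,\qquad\sigma_k\to0.
$$

\medskip
\textit{Step 4: the limit.} By \eqref{eq:ell}, $\mu(J):=\lim_k\int_JW_k$ exists for every interval $J$, and for every $k\ge0$
\begin{equation}\label{eq:limit}
e^{-\eps}\int_JW_k\le\mu(J)\le e^\eps\int_JW_k\qquad\text{if }|J|\ge\sigma_{k+1}.
\end{equation}
An interval of length $\sigma_{k+1}$ has $\mu(J)\le e^\eps P_k\sigma_{k+1}\le e^\eps/(k+1)$. Hence $x\mapsto\mu([0,x))$ is continuous on $[0,1]$, and $\mu$ extends to a finite nonzero Borel measure on $[0,1)$. Normalizing $\mu$ does not affect the conclusions of Theorem \ref{thm:main}, so we leave it as it is.

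\section{The analysis part II: the proof of Theorem \ref{thm:main}}\label{sec:verify}

\subsection{The $n$-adic constants}

Let $n\in S$, and let $J',J''$ be children of $J\in\calD(n)$. Let $k\ge0$ be the least integer with $|J'|\ge\sigma_{k+1}$. By \eqref{eq:limit},
$$
\frac{\mu(J')}{\mu(J'')}\le e^{2\eps}\frac{\avg{W_k}{J'}}{\avg{W_k}{J''}}.
$$
If $k=0$, the right side is $e^{2\eps}\le C_n$. Assume that $k\ge1$, so that $|J'|<\sigma_k$, and put $s=s(k)$.

\medskip
\textit{Case I: $|J|>\rho_k$.} Then $n=|J|/|J'|>\rho_k/\sigma_k$. By \eqref{eq:crude} and \eqref{eq:sigma}, the ratio is at most $e^{2\eps}P_k\le2P_k\le C_n$.

\medskip
\textit{Case II: $|J|\le\rho_k$.} By \eqref{eq:rho}, the ratio is at most $e^{3\eps}\avg{g_k}{J'}/\avg{g_k}{J''}$. If $n\in F_s$, then $g_k$ is $\eta_s$-flat on $J$, and \eqref{eq:children} bounds this by $e^{3\eps}(1+n\eta_s)\le C_*\le C_n$. If $n\notin F_s$, it is at most $e^{3\eps}M_s\le2M_s<C_n$.

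\medskip
This proves part (1).

\subsection{The set $E$}

Let $(G_Q,H_Q)$ be a pair of level $k$ and stage $s$. Both intervals have length $h_k>\sigma_{k+1}$, and $|Q|<\rho_k$. So \eqref{eq:limit}, \eqref{eq:rho} and Lemma \ref{lem:bump}(3) give
\begin{equation}\label{eq:light}
\mu(G_Q)\le e^{3\eps}\frac2{M_s}\,\mu(H_Q)\le2^{2-s}\mu(H_Q).
\end{equation}

All cells and pairs of stage $s$ are made of $m_s$-adic intervals, and $\ell_{k+1}<h_k$. Therefore a cell is either contained in or disjoint from each $G_{Q'}\cup H_{Q'}$ from an earlier level of the same stage. Call the cell \emph{free} if it is disjoint from all of them. As $Q$ runs over the free cells of stage $s$, the sets $G_Q\cup H_Q$ are pairwise disjoint. Define
$$
U_s=\bigcup_{Q\text{ free, of stage }s}G_Q,\qquad E=[0,1)\setminus\limsup_{s\to\infty}U_s.
$$
By \eqref{eq:light}, $\mu(U_s)\le2^{2-s}\mu([0,1))$. By the Borel--Cantelli lemma, $E$ has full $\mu$-measure.

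\subsection{The set $E$ is null for the other measures}

Let $\nu$ be doubling, or $m$-adic doubling for some $m\notin S$. Then there is $\lambda\ge1$ such that, for infinitely many $s$,
\begin{equation}\label{eq:nu}
\nu(I')\le\lambda\nu(I)\qquad\text{for all adjacent $m_s$-adic siblings }I,I'.
\end{equation}
Indeed, every $s$ works in the first case, and every $s$ with $m_s=m$ works in the second.

Fix such an $s$ with $s\ge\lambda$. By \eqref{eq:nu}, an $m_s$-adic child carries at least the fraction $(m_ss^{m_s-1})^{-1}$ of the $\nu$-measure of its parent. Hence $\nu(G_Q)\ge c_s\nu(Q)$ for every cell $Q$ of stage $s$.

Let $R$ be a cell of the first level of stage $s$. Let $R_t$ be the part of $R$ not covered by the pairs of the first $t$ levels of this stage, with $R_0=R$. For $t<T_s$, the set $R_t$ is the union of the free cells of the next level that lie in $R$, and $R_{t+1}$ is obtained by removing their pairs. Thus $\nu(R_{t+1})\le(1-c_s)\nu(R_t)$. By \eqref{eq:T}, the pairs of the free cells in $R$ cover at least half of $\nu(R)$. Since $\nu(H_Q)\le\lambda\nu(G_Q)$, we obtain
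\begin{equation}\label{eq:heavy}
\nu(U_s\cap R)\ge\beta\nu(R),\qquad\beta:=\frac1{2(1+\lambda)}.
\end{equation}

Let $O\supseteq E$ be relatively open in $[0,1)$. Let $O_s$ be the union of the cells of the first level of stage $s$ that lie in $O$. The cell lengths tend to $0$, so $\nu(O_s)\to\nu(O)$. Summing \eqref{eq:heavy} over these cells and using Fatou's lemma, we get
$$
\nu(O\setminus E)\ge\limsup_{s\to\infty}\nu(U_s\cap O)\ge\beta\nu(O).
$$
That is, $\nu(E)\le(1-\beta)\nu(O)$. By outer regularity $\nu(E)\le(1-\beta)\nu(E)$, and so $\nu(E)=0$. The proof of Theorem \ref{thm:main} is complete. \qed

\begin{rem}
The existence statement passes to $\R^d$, with cubes in place of intervals. Extend $\mu$ periodically, take its product with Lebesgue measure on $\R^{d-1}$, and use the set $(E+\Z)\times\R^{d-1}$. The $n$-adic constants do not change. If $\nu$ is doubling or $m$-adic doubling on $\R^d$, then so is the projection to the first coordinate of its restriction to any unit lattice cube. So part (2) is preserved as well.
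\end{rem}

\section{The analysis part III: the rate at which doubling fails}\label{sec:rate}

\subsection{Proof of Theorem \ref{thm:almost}}

Let $\mu$ be $n$-adic doubling, and define $\gamma_n$ by $n^{\gamma_n}=n[\mu]_n$. A child carries at least the fraction $n^{-\gamma_n}$ of the measure of its parent, and every interval $I$ contains an $n$-adic interval of length at least $|I|/(2n)$. Hence
\begin{equation}\label{eq:lower}
\mu(I)\ge\Big(\frac{|I|}{2n|J|}\Big)^{\gamma_n}\mu(J)\qquad\text{for all intervals }I\subseteq J,\ J\in\calD(n).
\end{equation}

Combining \eqref{eq:lower} directly with Proposition \ref{prop:cover} would not be enough, because $\gamma_n$ may grow with $n$. The next lemma shows that the exponent of one fixed base can be used for all the others.

\begin{lem}\label{lem:transfer}
Let $\mu$ be $n_1$-adic and $n$-adic doubling, and put $\gamma=\gamma_{n_1}$. If $I,I'$ are adjacent intervals of length $r$ contained in $J\in\calD(n)$, then
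$$
\mu(I')\le K(|J|/r)^\gamma\mu(I),
$$
where $K$ depends only on $n_1$, $n$, $[\mu]_{n_1}$ and $[\mu]_n$.
\end{lem}

\begin{proof}
We may assume that $J$ is the smallest $n$-adic interval containing $I\cup I'$. Let $t$ be the largest number of the form $n_1^{-j}$ with $t\le|J|/(2n)$, so that $t>|J|/(2nn_1)$. If $t<2r$, then $|J|<4nn_1r$, and \eqref{eq:lower} gives $\mu(I')\le\mu(J)\le K\mu(I)$.

Suppose that $t\ge2r$. By minimality, $I\cup I'$ contains a common endpoint $y$ of two children of $J$. The interval $I$ meets at most two $n_1$-adic intervals of length $t$, so one of them, say $B$, has $|I\cap B|\ge r/2$. Every point of $B$ is at distance less than $t+2r\le|J|/n$ from $y$. Thus $B\subset J$. We apply \eqref{eq:lower} in base $n_1$ to $I\cap B\subseteq B$, and then in base $n$ to $B\subset J$:
$$
\mu(I)\gg(r/t)^\gamma\mu(B)\gg(r/t)^\gamma\mu(J)\ge(r/|J|)^\gamma\mu(I').\qedhere
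$$
\end{proof}

To prove Theorem \ref{thm:almost}, we may assume that $\alpha<1$. By \eqref{eq:lower} we may also assume that $r$ is small. Proposition \ref{prop:cover} places $I\cup I'$ in some $J\in\calD(n_i)$ with $|J|\le(2r)^{1-\alpha}$. Lemma \ref{lem:transfer} then gives $\mu(I')\ll r^{-\gamma\alpha}\mu(I)$. For the last assertion, keep $n_1$, and hence $\gamma$, fixed and take $k$ as large as needed. \qed

\begin{rem}
Coprimality cannot be replaced by pairwise independence. The density equal to $1$ on $[0,1/2]$ and to $(x-1/2)^{-1/2}$ on $(1/2,1)$ is $n$-adic doubling for every even $n$, and has $\Delta_\mu(r)\gg r^{-1/2}$. We have not determined which sets of non-coprime bases force the bound $r^{-o(1)}$, nor the best constant in front of $1/k$. The implied constants in Theorem \ref{thm:almost} are ineffective, because Theorem \ref{thm:evertse} is.
\end{rem}

\subsection{Proof of Theorem \ref{thm:sharp}}

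Here it is enough to use bumps with disjoint supports. We first record how to combine them.

\begin{lem}\label{lem:glue}
Let $0<x_j<1/2$ satisfy $x_{j+1}\le x_j/8$. Let $b_j\ge1$ be functions with
\begin{equation}\label{eq:glue}
b_j=1\ \text{ outside }[x_j/2,2x_j],\qquad\int(b_j-1)\le x_j/8.
\end{equation}
Then $w=\prod_jb_j$ is integrable on $[0,1)$. If every $b_j$ is $1$-flat on an interval $J$, then so is $w$.
\end{lem}

\begin{proof}
The intervals $[x_j/2,2x_j]$ are disjoint, so $w-1=\sum_j(b_j-1)$ is integrable. If $J$ meets at most one of them, then $w$ equals one of the $b_j$ on $J$. Otherwise, let $j$ be the least index of an interval met by $J$. Then $|J|\ge x_j/4$ and $\int_J(w-1)\le\sum_{i\ge j}x_i/8\le x_j/7$. Hence $\avg wJ\le2\le2\inf_Jw$.
\end{proof}

\begin{lem}\label{lem:dirichlet}
Let $n_1,\dots,n_k$ be bases and let $M\ge48$ be an integer. There is a bump $b$ of height $M$ and width $h=2M^{-12k-4}$, centered at some $z\in(0,M^{-6k}]$, which satisfies \eqref{eq:glue} with $x_j=z$ and is $1$-flat on every $J\in\calD(n_i)$, $1\le i\le k$.
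\end{lem}

\begin{proof}
Put $Y=M^6$ and $X=Y^{2k}$, and let $N_i$ be the least power of $n_i$ with $N_i\ge X$. By Dirichlet's theorem there is an integer $1\le q\le Y^k$ with $\|qN_i/X\|\le1/Y$ for all $i$. Let $z=q/X$, so that $1/X\le z\le M^{-6k}$. Each set $N_i^{-1}\Z$ has a point $y_i$ within $1/(XY)$ of $z$.

Apply Lemma \ref{lem:bump} with $\delta=1/2$. Then $D=M^2$ and $\tau=1/(XY)$. We have
$$
2Dh=\frac4{XM^2}\le\frac z2,\qquad\int(b-1)\le\frac6{XM}\le\frac1{8X}\le\frac z8,
$$
which gives \eqref{eq:glue}. Let $J\in\calD(n_i)$. If $|J|>1/X$, then $\avg bJ\le9/8$. If $|J|\le1/X$, then $|J|\le1/N_i$. So $y_i$ is not interior to $J$, and Lemma \ref{lem:bump}(2) applies.
\end{proof}

Since $h\ge M^{-16k}$, the pair of this bump satisfies
\begin{equation}\label{eq:ratio}
\frac{\avg bH}{\avg bG}\ge\frac M2\ge\frac12h^{-1/(16k)}.
\end{equation}

For part (1) of Theorem \ref{thm:sharp}, take bumps $b_j$ from Lemma \ref{lem:dirichlet}, with heights increasing so fast that the centers satisfy $z_{j+1}\le z_j/8$. Let $d\mu=w\,dx$ with $w=\prod_jb_j$. Lemma \ref{lem:glue} and \eqref{eq:children} give $[\mu]_{n_i}\le n_i+1$. On the pair of $b_j$ we have $w=b_j$, so \eqref{eq:ratio} gives the lower bound for $\Delta_\mu$.

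For part (2), do the same, but build $b_j$ from the $j$ bases $2,\dots,j+1$. By the hypothesis on $\omega$, we can take its height so large that its width $h_j$ also satisfies $h_j^{-1/(16j)}\ge j\,\omega(h_j)$. Then $\Delta_\mu(h_j)\ge j\,\omega(h_j)/2$. Given $n$, the product $\prod_{j\ge n}b_j$ is $1$-flat on every $n$-adic interval, and the product of the remaining factors is bounded above and below. By \eqref{eq:children}, $\mu$ is $n$-adic doubling. \qed

\section{Applications}\label{sec:app}

We recall the classes in Theorem \ref{thm:weights}. In the following definition, suprema and infima of functions are essential ones.

\begin{defn}
For a weight $w$ and $1<r<\infty$, let
$$
[w]_{A_r}=\sup_J\avg wJ\,\avg{w^{-1/(r-1)}}J^{\,r-1},\qquad[w]_{A_1}=\sup_J\frac{\avg wJ}{\inf_Jw},
$$
where $J$ runs over the subintervals of $[0,1)$. For $1\le r<\infty$ the class $A_r$ consists of the weights with $[w]_{A_r}<\infty$, and $A_\infty$ is the union of these classes. A doubling weight is in $RH_r$ if $\avg{w^r}J^{1/r}\le C\avg wJ$ for all $J$, and in $RH_\infty$ if $\sup_Jw\le C\avg wJ$ for all $J$. Finally, $\|f\|_{BMO}=\sup_J\avg{|f-\avg fJ|}J$. The classes $A_r^n$, $RH_r^n$ and $BMO^n$ are obtained by restricting $J$ to $\calD(n)$ and replacing doubling by $n$-adic doubling.
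\end{defn}

We use two standard facts. Weights in $A_r$ are doubling, and weights in $A_r^n$ are $n$-adic doubling. The averages of a $BMO$ function over adjacent intervals of equal length differ by a bounded amount, and the same is true of a $BMO^n$ function over $n$-adic siblings.

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Let $F_j=S\cap[2,j]$. If $S$ contains every base, let $m_j$ be a prime larger than $j$. Otherwise, let $(m_j)$ run through the bases outside $S$, taking each value infinitely often. Apply Proposition \ref{prop:block} with $F_j$, $m_j$, $M=2^{j^2}$ and $\eta=1$. Taking $\ell$ small, we can keep a single bump $b_j$ that satisfies \eqref{eq:glue} with $x_j=8^{-j}$. Let $(G_j,H_j)$ be its pair, and put
$$
w=\prod_jb_j^{1/j}.
$$

\medskip
\textit{The bases in $S$.} Let $n\in S$ and $r\ge1$. For $j\ge\max\{n,r\}$, the function $b_j^{r/j}$ satisfies \eqref{eq:glue}, and by Jensen's inequality it is $1$-flat on every $n$-adic interval. The other factors of $w^r$ are finite in number and bounded above and below. By Lemma \ref{lem:glue},
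$$
\avg{w^r}J\le C(n,r)\inf_Jw^r,\qquad J\in\calD(n).
$$
Hence $w$ belongs to $A_1^n$, and so to every $A_r^n$. It also belongs to $RH_r^n$ for every $r<\infty$. With $C=C(n,1)$, Jensen's inequality gives $\avg{\log w}J-\inf_J\log w\le\log C$, so $\log w\in BMO^n$. If $J'$ is a child of $J$, then
$$
\avg{1/w}{J'}\ge\frac1{\avg w{J'}}\ge\frac1{n\avg wJ}\ge\frac1{nC}\sup_J\frac1w.
$$
This shows that $1/w$ is $n$-adic doubling and belongs to $RH_\infty^n$.

\medskip
\textit{The other bases.} We have $w=2^j$ on $H_j$ and $\avg w{G_j}\le2$. By Jensen's inequality, $\avg{1/w}{G_j}\ge1/2$ and $\avg{\log w}{G_j}\le\log2$. The intervals $G_j$ and $H_j$ are adjacent $m_j$-adic siblings. So neither $w$ nor $1/w$ is doubling, or $m$-adic doubling for any $m\notin S$. Likewise, $\log w$ is not in $BMO$, nor in $BMO^m$ for any $m\notin S$.

\medskip
The required function is therefore $\log w$ for $BMO$, $1/w$ for $RH_\infty$, and $w$ in all other cases.
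\end{proof}

Bounds that are uniform in the base behave differently. For measures this was shown in \cite{APRY}, by comparing the children of $[0,1)$. For $BMO$ and $A_r$ we use Proposition \ref{prop:primes}. A connection between the prime $BMO$ classes and the distribution of primes was proposed by Krantz \cite{Krantz}.

\begin{thm}\label{thm:uniform}
On $[0,1)$, with $K_0$ as in Proposition \ref{prop:primes} and $1\le r<\infty$, we have
$$
\|f\|_{BMO}\le2K_0\sup_{p\text{ prime}}\|f\|_{BMO^p}\qquad\text{and}\qquad[w]_{A_r}\le K_0^r\sup_{p\text{ prime}}[w]_{A_r^p}.
$$
\end{thm}

\begin{proof}
Given $I$, choose $J\supseteq I$ by Proposition \ref{prop:primes}. Then $\avg gI\le K_0\avg gJ$ for every $g\ge0$, and $\inf_Iw\ge\inf_Jw$. This gives the second inequality. The first follows in the same way from $\avg{|f-\avg fI|}I\le2\avg{|f-\avg fJ|}I$.
\end{proof}

\end{document}
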